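\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{subtheorem}{Theorem}[maintheorem]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
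\DeclareMathOperator{\im}{Im}

\title[Harmonic maps to the projective plane]{Harmonic maps to the projective plane and real Riemann surfaces without real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed conformal surface and every metric on the projective plane, we determine which homotopy classes of maps, among those nontrivial on the fundamental group, contain a map of least energy (Theorem \ref{thmA}). All of them do, unless the surface is nonorientable and its conformal structure lies in a subset of codimension at least three of Teichm\"uller space. This bound is sharp (Theorem \ref{thmB}). Outside that subset, the existence problem of Eells and Lemaire thus has a positive answer for all these classes. For the round metric we also obtain harmonic representatives on all hyperelliptic surfaces, and hence for every conformal structure on a connected sum of at most seven projective planes (Theorem \ref{thmC}).
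\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem in terms of harmonic maps}

Let $N$ be a closed connected surface with a conformal structure. Let $P$ be the real projective plane with an arbitrary smooth Riemannian metric, and denote its area by $a$. The energy
\[
E(f)=\frac12\int_N|df|^2
\]
of a smooth map $f:N\to P$ depends only on these data. Its critical points are the \emph{harmonic maps}. A \emph{minimizer} is a map of least energy in its homotopy class.

For aspherical target surfaces, every homotopy class contains a minimizer \cite{Lem,SaU}. This fails for the sphere: for instance, no map of degree one from a torus to the sphere is harmonic \cite{EW}. The projective plane is the remaining closed target surface.

The homomorphism induced by $f$ on fundamental groups is recorded by
\[
\theta(f)=f^*w_1(P)\in H^1(N;\Z_2).
\]
If $\theta(f)=0$, then $f$ lifts to the sphere, and we do not consider this case. Otherwise we call $f$ and its homotopy class \emph{essential}. The following question goes back to Eells and Lemaire \cite{EL80}; see also \cite{EL83}.

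\begin{problem}\label{prob1}
Given the conformal structure of $N$ and the metric of $P$, which essential homotopy classes contain a harmonic map? Which contain a minimizer?
\end{problem}

The homotopy classes are described by obstruction theory (see \cite{Olum,EL80}). Maps with $\theta(f)=\theta$ are given by sections of a sphere bundle over $N$. The group $H^2(N;\Z_\theta)$, with coefficients twisted by $\theta$, acts simply transitively on the homotopy classes of sections. A generator acts by inserting a sphere of degree $\pm1$ in a small disc.

If $\theta\ne w_1(N)$, this group is $\Z_2$ and there are at most two classes. If $\theta=w_1(N)$, the group is $\Z$ and there are infinitely many. Maps of the latter kind are called \emph{orientation-true}. They are essential exactly when $N$ is nonorientable, and they are our main concern.

\subsection{The problem in terms of real Riemann surfaces}

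Let $N$ be nonorientable, with Euler characteristic $1-g$. It is then a connected sum of $g+1$ projective planes. Its orientation cover is a compact Riemann surface $\Gamma$ of genus $g$, and the deck transformation $\sigma$ is an antiholomorphic involution without fixed points.

By uniformization, we may identify the universal cover of $P$ with the Riemann sphere $\Ch$ in such a way that the metric and the deck transformation are
\[
\rho(w)\,|dw|^2,\qquad \alpha(w)=-1/\bar w .
\]

\begin{definition}
A map $u:\Gamma\to\Ch$ is \emph{odd} if $u\circ\sigma=\alpha\circ u$.
\end{definition}

An orientation-true map $N\to P$ has two odd lifts, $u$ and $\alpha\circ u$, of opposite degrees. Two odd maps are homotopic through odd maps if and only if they have the same degree. The degrees that occur are the integers
\begin{equation}\label{parity}
d\equiv g+1\pmod 2 .
\end{equation}
We call these integers \emph{admissible}. The orientation-true classes are therefore indexed by the admissible integers $d\ge0$.

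An odd map is never constant. Put
\[
\D=\{\deg f \mid f \text{ an odd meromorphic function on }\Gamma\},
\qquad \delta=\min\D .
\]
We shall see that $\D$ is nonempty and that $\delta\le g+1$. Odd meromorphic functions are minimizers, so they answer Problem \ref{prob1} in the degrees belonging to $\D$. However, $\delta$ is at least the gonality of $\Gamma$, which is $\lfloor (g+3)/2\rfloor$ for a general conformal structure. What is left is the following.

\begin{problem}
For which admissible $d\ge0$ outside $\D$ is there an odd harmonic map, or an odd minimizer, of degree $d$?
\end{problem}

\subsection{Summary of results and methods}

By the work of Lemaire \cite{Lem} and of Sacks and Uhlenbeck \cite{SaU}, for each $\theta$ at least one class contains a minimizer. Eells and Lemaire \cite{EL80} constructed harmonic and holomorphic maps in further classes. The bubbling estimate of Brezis and Coron \cite{BC} and of Jost \cite{Jost84,Jost85} produces a minimizer in a class adjacent to that of the absolute minimum. This suffices when there are only two classes. For nonorientable surfaces of higher genus, we know of no earlier result covering all orientation-true classes.

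Our first theorem answers the question about minimizers for all conformal structures and all target metrics.

\begin{maintheorem}[See Theorem \ref{thm:min} and Proposition \ref{prop:two}]\label{thmA}
Let $N$ be a closed conformal surface and let $P$ carry any metric.
\begin{enumerate}
\item Every essential class that is not orientation-true contains a minimizer.
\item If $N$ is nonorientable, the orientation-true class of degree $d\ge0$ contains a minimizer if and only if $d<\delta$ or $d\in\D$. For $d<\delta$ the minimizers are not weakly conformal.
\end{enumerate}
\end{maintheorem}

Part (1) is a direct application of the method of Brezis, Coron and Jost, and is included for completeness. Part (2) has a counterpart for the Dirichlet problem with values in the sphere, studied by Soyeur \cite{Soy}, Qing \cite{Qing} and Kuwert \cite{Kuw}. Our proof follows the same scheme, with oddness in place of nonconstant boundary values.

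By Theorem \ref{thmA}, the classes without a minimizer correspond to the admissible gaps of $\D$ above $\delta$. Our main result shows that such gaps are rare.

\begin{maintheorem}[See Section \ref{sec:main}]\label{thmB}
Let $N$ be nonorientable, with Euler characteristic $1-g$. Consider the property
\begin{equation}\label{star}
\text{for every metric on $P$, every essential class contains a minimizer.}
\end{equation}
\begin{enumerate}
\item If $g\le4$ or $g=6$, every conformal structure on $N$ has property \eqref{star}.
\item For every other $g$, property \eqref{star} holds outside a closed real analytic subset of codimension at least three in the Teichm\"uller space of $N$.
\item For every odd $g\ge5$, some conformal structures do not have property \eqref{star}. For $g=5$ they form a set of codimension exactly three.
\end{enumerate}
\end{maintheorem}

The proof rests on two facts about $\D$. Odd meromorphic functions of large degree are classical, and we need the precise range.

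\begin{subtheorem}[See Proposition \ref{prop:large}]\label{thmB1}
Every admissible $d\ge g+1$ belongs to $\D$.
\end{subtheorem}

The second fact raises the degree of a given function. Here $K$ denotes the canonical bundle of $\Gamma$.

\begin{subtheorem}[See Theorem \ref{thm:step}]\label{thmB2}
Let $f$ be an odd meromorphic function of degree $d$, and put $A=f^*\mathcal O(1)$. If $h^0(K\otimes A^{-2})\le2$, then $d+2\in\D$.
\end{subtheorem}

To prove Theorem \ref{thmB2} we add a pole with small residue to a section of $A$, while deforming $A$ itself. There are $h^0(K\otimes A^{-2})$ real obstructions. Two of them can always be removed by choosing the position of the pole and the argument of the residue.

The examples in Theorem \ref{thmB}(3) are hyperelliptic. There, minimizing under an additional symmetry gives harmonic maps in the missing classes.

\begin{maintheorem}[See Theorem \ref{thm:hyp} and Section \ref{sec:main}]\label{thmC}
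Let $P$ be round and let $N$ be nonorientable. If $\Gamma$ is hyperelliptic, or if $g\le6$, then every essential class contains a harmonic map.
\end{maintheorem}

One part of Problem \ref{prob1} is not settled here. On the exceptional set of Theorem \ref{thmB}, and outside the cases of Theorem \ref{thmC}, we do not decide whether a class without minimizers contains some other harmonic map.

\section{Energy of odd maps}\label{sec:energy}

Until Proposition \ref{prop:two}, the surface $N$ is nonorientable. We also regard $\Ch$ as the unit sphere in $\R^3$, so that $\alpha$ becomes the antipodal map. Let $\W$ be the set of odd maps of Sobolev class $W^{1,2}$. Using local coordinates $z=x+iy$ on $\Gamma$, put
\[
E'(u)=\int_\Gamma\rho(u)\,|u_z|^2\,dx\,dy,\qquad
E''(u)=\int_\Gamma\rho(u)\,|u_{\bar z}|^2\,dx\,dy .
\]
The energy of the induced map $N\to P$ is $E(u)=\frac12(E'(u)+E''(u))$. The sphere has area $2a$, so $E'(u)-E''(u)=2a\deg u$ for smooth maps. We take this identity as the definition of the degree on $\W$. Thus
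\begin{equation}\label{split}
E(u)=E''(u)+a\deg u=E'(u)-a\deg u .
\end{equation}
For admissible $d$ define
\[
m(d)=\inf\{E(u)\mid u\in\W,\ \deg u=d\}.
\]
Composition with $\alpha$ exchanges $E'$ and $E''$. Hence $m(-d)=m(d)\ge a|d|$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Smooth odd maps are dense in $\W$. The degree is locally constant on $\W$ and takes admissible values, and $m(d)$ is also the infimum over smooth maps.
\item $E'$ and $E''$ are sequentially lower semicontinuous for weak convergence in $W^{1,2}$.
\item A map of degree $d$ in $\W$ with energy $m(d)$ is smooth and harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In dimension two, mollification followed by radial projection onto the sphere gives smooth approximations in $W^{1,2}$, see \cite{ScU}. Define the mollifier by the distance function of a $\sigma$-invariant metric. Both operations then preserve oddness. The other assertions follow from the continuity of $E'$ and $E''$ in the strong topology.

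(2) Let $\lambda$ be the conformal factor of the target metric relative to the round one. Locally, the two integrands are the squared norms of
\[
\tfrac12\sqrt{\lambda(u)}\,(u_x\pm u\times u_y).
\]
If $u_k$ converges weakly to $u$, then a subsequence converges almost everywhere, and the coefficients above are uniformly bounded. These expressions therefore converge weakly in $L^2$.

(3) For $\phi\in W^{1,2}\cap L^\infty(\Gamma,\R^3)$, consider the derivative of $E'+E''$ along $(u+t\phi)/|u+t\phi|$ at $t=0$. It is linear in $\phi$ and invariant under $\phi\mapsto-\phi\circ\sigma$. By (1) and minimality, it vanishes when $\phi=-\phi\circ\sigma$. Hence it vanishes for all $\phi$. So $u$ is weakly harmonic, and it is smooth by H\'elein's theorem \cite{Hel}.
\end{proof}

We next give a form of the bubbling estimate of \cite{BC,Jost84} that is valid for every target metric. Let $u:\Gamma\to\Ch$ be smooth and let $z$ be a coordinate centred at a point $p$. After a rotation of the target coordinate, $u$ is finite on the closure of a small disc $U$ about $p$. Let $\eta$ be a smooth function of $|z|$, supported in $U$ and equal to one near $p$. For $\varepsilon\in\C\setminus\{0\}$ put
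\begin{equation}\label{bubble}
u_\varepsilon=u+\frac{\varepsilon\eta}{z}\quad\text{on }U,
\qquad u_\varepsilon=u\quad\text{elsewhere}.
\end{equation}
On $U$ we also put $\psi=\rho(u)\,\overline{u_{\bar z}}$.

\begin{lemma}\label{lem:bubble}
The map $u_\varepsilon$ is smooth and has degree $\deg u+1$. Moreover $E''(u_\varepsilon)\to E''(u)$ as $\varepsilon\to0$. If $u$ is harmonic, then
\begin{equation}\label{gain}
E''(u_\varepsilon)=E''(u)-2\pi\re\bigl(\varepsilon\,\psi(p)\bigr)
+O\bigl(|\varepsilon|^2\log(1/|\varepsilon|)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Near $p$ we have $1/u_\varepsilon=z/(zu+\varepsilon)$. So $u_\varepsilon$ is smooth, and it takes the value $\infty$ exactly once in $U$, with positive Jacobian. Since $u$ omits this value in $U$, the degree increases by one.

The function $\rho$ and its derivatives of order at most two are bounded on $\C$. Near $p$ the integrand of $E''(u_\varepsilon)$ is $\rho(u+\varepsilon/z)|u_{\bar z}|^2$. Its first order expansion in $\varepsilon$ has a remainder bounded by a constant times
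\[
\min\bigl(|\varepsilon/z|,\ |\varepsilon/z|^2\bigr).
\]
The integral of this function over $U$ is $O(|\varepsilon|^2\log(1/|\varepsilon|))$. Away from $p$ the integrand is smooth in $\varepsilon$. Therefore
\[
E''(u_\varepsilon)=E''(u)+2\re(\varepsilon I)+O\bigl(|\varepsilon|^2\log(1/|\varepsilon|)\bigr),
\]
where
\[
I=\int_U\frac{\eta\,\rho_w(u)\,|u_{\bar z}|^2+\eta_{\bar z}\,\psi}{z}\,dx\,dy .
\]
This proves the convergence.

The harmonic map equation is $\rho u_{z\bar z}+\rho_wu_zu_{\bar z}=0$. Its complex conjugate is equivalent to $\psi_{\bar z}=\rho_w(u)|u_{\bar z}|^2$. For harmonic $u$, the Cauchy--Pompeiu formula thus gives
\[
I=\int_U\frac{(\eta\psi)_{\bar z}}{z}\,dx\,dy=-\pi\psi(p).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bubble}
For admissible $d$ and $e$ one has
\begin{equation}\label{lip}
m(d)\le m(e)+a|d-e| .
\end{equation}
If $m(e+2)=m(e)+2a$, then every minimizer of degree $e$ is holomorphic.
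\end{corollary}

\begin{proof}
Let $u$ be smooth and odd, of degree $e$. Choose $U$ disjoint from $\sigma U$. Modify $u$ on $U$ by \eqref{bubble}, and on $\sigma U$ in the way required by oddness. Both $\sigma$ and $\alpha$ reverse orientation. So the second modification changes the degree and $E''$ by the same amounts as the first.

The new map has degree $e+2$. By \eqref{split}, its energy tends to $E(u)+2a$ as $\varepsilon\to0$. Hence $m(e+2)\le m(e)+2a$. Since $m$ is even, \eqref{lip} follows.

If $u$ is a minimizer and is not holomorphic, choose $p$ with $\psi(p)\ne0$, and choose $\varepsilon$ small with $\varepsilon\psi(p)>0$. Then \eqref{gain} gives $m(e+2)<m(e)+2a$.
\end{proof}

\begin{lemma}\label{lem:limit}
For every admissible $d$ there is a minimizer $u$, of some degree $e$, such that
\begin{equation}\label{loss}
m(d)=m(e)+a|d-e| .
\end{equation}
If $e<d$, then $m(e+2)=m(e)+2a$.
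\end{lemma}

\begin{proof}
A minimizing sequence of degree $d$ has a subsequence converging weakly to some $u\in\W$. Put $e=\deg u$. By Lemma \ref{lem:basic}(2) and \eqref{split},
\[
E(u)-ae\le m(d)-ad,\qquad E(u)+ae\le m(d)+ad .
\]
Together with \eqref{lip} this gives
\[
E(u)+a|d-e|\le m(d)\le m(e)+a|d-e| .
\]
So $E(u)=m(e)$ and \eqref{loss} holds. If $e<d$, then \eqref{lip} gives
\[
m(d)\le m(e+2)+a(d-e-2)\le m(e)+a(d-e).
\]
By \eqref{loss}, both inequalities are equalities.
\end{proof}

\begin{theorem}[See Theorem \ref{thmA}]\label{thm:min}
Let $d$ be admissible. If $|d|<\delta$, then $m(d)$ is attained, and no minimizer is weakly conformal. If $|d|\ge\delta$, then $m(d)=a|d|$, and this value is attained if and only if $|d|\in\D$.
\end{theorem}

\begin{proof}
Let $|d|<\delta$, and take $u$ and $e$ as in Lemma \ref{lem:limit}. Suppose that $e\ne d$. Replacing $(d,e,u)$ by $(-d,-e,\alpha\circ u)$ if necessary, we may assume $e<d$. By Corollary \ref{cor:bubble}, $u$ is an odd meromorphic function. Then $\delta\le e<d<\delta$, which is absurd. Hence $e=d$, and $m(d)$ is attained.

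A weakly conformal harmonic map between Riemann surfaces is holomorphic or antiholomorphic. For an odd map of degree $d$ this would give $|d|\in\D$.

Now let $d\ge\delta$. By \eqref{split} we have $m(\delta)=a\delta$. Then \eqref{lip} gives $m(d)\le ad$, so $m(d)=ad$. By \eqref{split} again, a map of degree $d$ has this energy exactly when it is holomorphic. Negative $d$ follows by symmetry.
\end{proof}

The remaining essential classes are handled by the argument of \cite{BC,Jost84,Jost85}.

\begin{proposition}\label{prop:two}
Let $N$ be any closed conformal surface, and let $\theta\notin\{0,w_1(N)\}$. Then every class of maps with $\theta(f)=\theta$ contains a minimizer.
\end{proposition}

\begin{proof}
We use the following alternative of Sacks and Uhlenbeck \cite[Sections 4 and 5]{SaU}; its proof does not involve an orientation. If the infimum $m$ of the energy in a class is not attained, then there are a harmonic map $f$ with the same $\theta$ and a nonconstant harmonic sphere $v$ such that $E(f)+E(v)\le m$. In our case $v$ lifts to a holomorphic or antiholomorphic self-map of $\Ch$, so $E(v)\ge2a$.

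There are at most two classes. Let $m_0$ be the least of their infima. By the alternative, $m_0$ is attained by some map $f_0$, and $f_0$ is nonconstant because $\theta\neq0$.

Suppose there is a second class, with infimum $m_1$. Lift $f_0$ near a point $p$ where $df_0\ne0$, and orient the chart so that $\psi(p)\ne0$. The modification \eqref{bubble} lies in the second class. Its energy exceeds $m_0$ by $2a$ plus twice the change of $E''$ in the chart. So \eqref{gain} gives $m_1<m_0+2a$. By the alternative, $m_1$ is attained.
\end{proof}

\section{Degrees of odd meromorphic functions}\label{sec:degrees}

A holomorphic line bundle $L$ on $\Gamma$ is \emph{quaternionic} if it is equipped with an antiholomorphic, fibrewise antilinear lift of $\sigma$ whose square is $-1$. The lift induces an antilinear operator $j$ on sections, with $j^2=-1$. In particular, $h^0(L)$ is even.

If $s$ is a nonzero holomorphic section, then $s/js$ is an odd meromorphic function. Its degree equals $\deg L$ when $s$ and $js$ have no common zero. Every odd meromorphic function $f$ arises in this way from $L=f^*\mathcal O(1)$. Twisting by a divisor of the form $D+\sigma D$ preserves quaternionic structures.

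Let $Q_d\subset\Pic^d(\Gamma)$ be the set of classes admitting a quaternionic structure. We use the following classical fact (see \cite{GH,BHH}). For admissible $d$, the set $Q_d$ is a connected component of the real locus of $\Pic^d(\Gamma)$. It is therefore a totally real torus of dimension $g$.

The next proof uses Martens' bound to control the $\sigma$-invariant classes on the theta divisor, as in \cite[Proposition 4.4]{Gia}.

\begin{proposition}[See Theorem \ref{thmB1}]\label{prop:large}
Every admissible $d\ge g+1$ belongs to $\D$.
\end{proposition}

\begin{proof}
Let $W^1_{g-1}$ be the variety of line bundles of degree $g-1$ with $h^0\ge2$. It is empty for $g\le2$. For $g\ge3$ it has dimension at most $g-3$, by \cite{Mar}. Hence the bundles
\[
M(p+q),\qquad M\in W^1_{g-1},\quad p,q\in\Gamma,
\]
form a proper subvariety of $\Pic^{g+1}(\Gamma)$. This subvariety cannot contain $Q_{g+1}$. Choose $L_0\in Q_{g+1}$ outside it.

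For every $p$, the bundle $L_0(-p-\sigma p)$ is quaternionic and has $h^0\le1$. So it has no sections. As its degree is $g-1$, its first cohomology vanishes too.

Let $L=L_0(D+\sigma D)$, where $D$ is effective of degree $(d-g-1)/2$. Then $H^1(L(-p-\sigma p))=0$ for every $p$. So the evaluation map
\[
H^0(L)\longrightarrow L_p\oplus L_{\sigma p}
\]
is onto, and its kernel has real codimension four. Since $p$ depends on two real parameters, some section $s$ lies in none of these kernels. Then $s$ and $js$ have no common zero, and $s/js$ has degree $d$.
\end{proof}

\begin{remark}
The equality $\delta=g+1$ can be read from the theta function. Let $g\ge2$, and let $\tau$ be a real period matrix of $(\Gamma,\sigma)$ in the sense of \cite{Gia}. By \cite[Proposition 5.2]{Gia}, the function $\Theta(\,\cdot\,;\tau)$ is nonnegative on $\R^g$. By \cite[Section 4]{Gia}, its zeros there correspond to the effective classes in that component of the real locus of $\Pic^{g-1}(\Gamma)$ which contains no invariant divisor. This component is $Q_{g-1}$. Adding or removing base points shows that $Q_{g-1}$ contains an effective class if and only if $\delta\le g-1$. So $\delta=g+1$ if and only if $\Theta(\,\cdot\,;\tau)$ is strictly positive on $\R^g$.
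\end{remark}

\begin{theorem}[See Theorem \ref{thmB2}]\label{thm:step}
Let $f$ be an odd meromorphic function of degree $d$. Put $A=f^*\mathcal O(1)$ and $h=h^0(K\otimes A^{-2})$. If $h\le2$, then $d+2\in\D$.
\end{theorem}

\begin{proof}
Write $f=s/js$, where $s,js\in H^0(A)$ have no common zero. For a differential form $\gamma$ put $\gamma^*=\overline{\sigma^*\gamma}$. Let $\mathcal H$ be the real vector space of antiholomorphic one-forms $\beta$ with $\beta^*=\beta$. Over $\C$ it spans all antiholomorphic one-forms. For $\beta\in\mathcal H$ the operator $\db+\beta$ commutes with $j$. It therefore defines a quaternionic bundle $A_\beta$, with the same underlying smooth bundle as $A$.

We look for a meromorphic section $s+\varepsilon t$ of $A_{\varepsilon\beta}$ with one simple pole, where $\varepsilon>0$ is small.

\smallskip
\emph{Step 1: the linearized equation.} Consider the real linear Fredholm operator
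\[
T:L^{3/2}(A)\oplus\mathcal H\longrightarrow W^{-1,3/2}(\bar K\otimes A),
\qquad T(t,\beta)=\db t+\beta s .
\]
We compute the annihilator of its image for the pairing $\re\int\xi\wedge\omega$. It consists of those $\omega\in H^0(K\otimes A^{-1})$ for which $\re\int\beta\wedge s\omega=0$ for all $\beta\in\mathcal H$.

Since $\sigma$ reverses orientation, every holomorphic one-form $\gamma$ satisfies
\[
2\re\int_\Gamma\beta\wedge\gamma=\int_\Gamma\beta\wedge(\gamma-\gamma^*),
\qquad\beta\in\mathcal H .
\]
So the condition on $\omega$ is $s\omega=(s\omega)^*$, that is, $s\omega=js\cdot j\omega$. Because $s$ and $js$ have no common zero, this holds if and only if
\[
\omega=\varphi\cdot js,\qquad \varphi\in H^0(K\otimes A^{-2}),\qquad\varphi^*=-\varphi .
\]
Here $*$ is the induced antilinear involution of $H^0(K\otimes A^{-2})$. Hence the annihilator has a real basis $\omega_1,\dots,\omega_h$ which is also linearly independent over $\C$.

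\smallskip
\emph{Step 2: reduction to $h$ real equations.} Let $p_0$ be a point with $js(p_0)\ne0$, to be specified in Step 3. Let $U$ be a coordinate disc about $p_0$ such that $js$ has no zero on $\overline U$ and $\overline U\cap\sigma\overline U=\emptyset$. Trivialize $K$ and $A$ over $U$.

For $p\in U$ let $\Delta_p$ be the current $\omega\mapsto\omega(p)$. Sections of class $W^{1,3}$ are H\"older continuous. So $\Delta_p$ lies in $W^{-1,3/2}$ and depends continuously on $p$. We want to solve
\begin{equation}\label{pole}
T(t,\beta)+\varepsilon\beta t=r\Delta_p,\qquad r\in\C\setminus\{0\}.
\end{equation}

Choose bounded linear operators $G$ and $\Pi$ with $TG+\Pi=\mathrm{id}$, where $\Pi$ is a projection whose kernel is the image of $T$. Let $(p,r)$ range over a compact subset of $U\times(\C\setminus\{0\})$. For small $\varepsilon$, the contraction principle gives a solution of
\[
(t,\beta)=G(r\Delta_p-\varepsilon\beta t)
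\]
which is uniformly bounded and depends continuously on $(p,r,\varepsilon)$. It solves \eqref{pole} if and only if $\Pi(r\Delta_p-\varepsilon\beta t)=0$, that is,
\begin{equation}\label{reduced}
\re\bigl(r\,\omega_i(p)\bigr)=\varepsilon\re\int_\Gamma\beta t\wedge\omega_i,
\qquad i=1,\dots,h .
\end{equation}
The right hand sides are continuous in $(p,r)$ and tend to zero uniformly as $\varepsilon\to0$.

\smallskip
\emph{Step 3: solution of the reduced equations.} If $h=0$, take $p=p_0$ and $r=1$.

If $h\ge1$, require $\omega_1(p_0)\ne0$, and put $r=ie^{i\vartheta}/\omega_1(p)$ for $p$ near $p_0$ and real $\vartheta$ near zero. The first left hand side in \eqref{reduced} becomes $-\sin\vartheta$. For $h=1$, take $p=p_0$ and apply the intermediate value theorem.

For $h=2$, the meromorphic function $k=\omega_2/\omega_1$ is nonconstant by Step 1. So it takes every real value. We can thus choose $p_0$ with
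\[
k(p_0)\in\R,\qquad dk(p_0)\ne0,\qquad\omega_1(p_0)\ne0,\qquad js(p_0)\ne0,
\]
since the last three conditions exclude only finitely many points. For small real $b$, define $p$ near $p_0$ by $k(p)=k(p_0)+ib$. The left hand sides of \eqref{reduced} become
\[
\bigl(-\sin\vartheta,\ -k(p_0)\sin\vartheta-b\cos\vartheta\bigr).
\]
As a function of $(\vartheta,b)$, this has a nondegenerate zero at the origin. By Brouwer degree, \eqref{reduced} has a solution in a fixed small neighbourhood of the origin for every sufficiently small $\varepsilon$.

\smallskip
\emph{Step 4: the new function.} Put $S=s+\varepsilon t$. By \eqref{pole},
\[
(\db+\varepsilon\beta)S=\varepsilon r\Delta_p .
\]
So $S$ is a meromorphic section of $A_{\varepsilon\beta}$ whose only pole is a simple one at $p$. Both $S$ and $jS$ are then holomorphic sections of the quaternionic bundle
\[
L=A_{\varepsilon\beta}(p+\sigma p),\qquad\deg L=d+2 .
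\]
It remains to show that they have no common zero for small $\varepsilon$.

The point $p$ stays in a compact subset of $U$. Interior elliptic estimates for \eqref{pole} therefore bound $t$ uniformly outside $U$. So, as smooth sections of $A$, we have $S\to s$ uniformly outside $U$, and $jS\to js$ uniformly outside $\sigma U$. This excludes common zeros outside $U\cup\sigma U$.

On $U$, the section $jS$ of $A$ has no zero. As a section of $L$ it thus vanishes in $U$ only at $p$, and $S$ does not vanish there. The same holds on $\sigma U$ by symmetry. Hence $S/jS$ is an odd meromorphic function of degree $d+2$.
\end{proof}

\section{Odd maps on hyperelliptic surfaces}\label{sec:hyp}

Let $\Gamma$ be hyperelliptic of genus $g\ge2$, with involution $\iota$ and quotient map $x:\Gamma\to\Ch$. Recall that every meromorphic function of degree at most $g$ on $\Gamma$ is a rational function of $x$. The involution $\sigma$ commutes with $\iota$, so it descends to the $x$-sphere.

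\begin{example}\label{ex:gap}
Let $g\ge5$ be odd. Choose $e_1,\dots,e_{g+1}\in\C\setminus\{0\}$ such that the $2g+2$ points $e_i,\alpha(e_i)$ are distinct. Consider
\[
\Gamma:\ y^2=\prod_{i=1}^{g+1}(x-e_i)(1+\bar e_ix),
\qquad \sigma(x,y)=\bigl(-1/\bar x,\ \bar y/\bar x^{\,g+1}\bigr).
\]
As $g+1$ is even, $\sigma$ is an antiholomorphic involution of $\Gamma$. It has no fixed points. The function $x$ is odd, so $\delta=2$.

An odd meromorphic function of degree four would have the form $R(x)$, with $R$ a rational function of degree two commuting with $\alpha$. This contradicts \eqref{parity} in genus zero. So $4\notin\D$. By Theorem \ref{thm:min}, the class of degree four contains no minimizer.

Up to rotations of the $x$-sphere, these surfaces depend on $2g-1$ real parameters.
\end{example}

\begin{theorem}[See Theorem \ref{thmC}]\label{thm:hyp}
If $\Gamma$ is hyperelliptic and $P$ is round, then there is an odd harmonic map of every admissible degree.
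\end{theorem}

\begin{proof}
By Proposition \ref{prop:large}, it suffices to treat $|d|\le g-1$.

If $\sigma$ has a fixed point on the $x$-sphere, then no rational function of $x$ is odd. In that case $\delta=g+1$ and Theorem \ref{thm:min} applies. Otherwise we may assume that $x$ itself is odd and that $0,\infty$ are not branch values. Write $\Gamma$ as $y^2=F(x)$ with $\deg F=2g+2$.

The rotation $R(w)=-w$ is an isometry commuting with $\alpha$. Put
\[
\W^\iota=\{u\in\W\mid u\circ\iota=R\circ u\},
\]
and let $m^\iota(d)$ be the infimum of $E$ over maps of degree $d$ in $\W^\iota$. A continuous map in $\W^\iota$ sends all $2g+2$ Weierstrass points into $\{0,\infty\}$. So a holomorphic map in $\W^\iota$ has degree at least $g+1$.

This degree is attained. Split the Weierstrass points as $B\sqcup\sigma B$, and put
\[
f_B=y\Big/\prod_{p\in\sigma B}\bigl(x-x(p)\bigr).
\]
Then $f_B\circ\iota=-f_B$, and $f_B$ has divisor $B-\sigma B$. So $f_B\cdot\overline{f_B\circ\sigma}$ is a nonzero real constant. Exchanging a point $p\in B$ with $\sigma p$ multiplies $f_B$ by a constant multiple of
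\[
\ell=\frac{1+\overline{x(p)}\,x}{x-x(p)},\qquad\text{and}\qquad \ell\cdot\overline{\ell\circ\sigma}=-1 .
\]
Hence the constant is negative for a suitable $B$. A multiple of $f_B$ then lies in $\W^\iota$. In particular, $m^\iota(\pm(g+1))=a(g+1)$.

Lemma \ref{lem:basic} holds for $\W^\iota$ with the same proof. One uses a metric invariant under $\sigma$ and $\iota$, and averages the variations over the group they generate. Next, let $p$ be a Weierstrass point. Choose $z$ with $z\circ\iota=-z$, and choose the target coordinate $w$ or $1/w$ so that $u(p)=0$. Then the modification \eqref{bubble} at $p$, together with its image at $\sigma p$, preserves $\W^\iota$. Consequently \eqref{lip} and Lemma \ref{lem:limit} hold for $m^\iota$.

Suppose that $m^\iota(d)$ is not attained for some admissible $d$ with $|d|\le g-1$. After changing the sign of $d$ if necessary, we obtain a harmonic map $u\in\W^\iota$ of degree $e<d$ with
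\[
E(u)=m^\iota(e),\qquad m^\iota(d)=m^\iota(e)+a(d-e),\qquad m^\iota(e+2)=m^\iota(e)+2a .
\]
The last equality and \eqref{gain} show that $u_{\bar z}$ vanishes at every Weierstrass point. Moreover,
\[
a(d-2e)\le m^\iota(d)\le m^\iota(-g-1)+a(d+g+1)=a(d+2g+2),
\]
so $e\ge-g-1$. Finally, $u$ is not holomorphic, since $e<g+1$.

The Hopf differential $\Phi=\rho(u)\,u_z\overline{u_{\bar z}}\,dz^2$ is holomorphic and invariant under $\iota$. It vanishes at each Weierstrass point, and by invariance it does so to order at least two. As $4g+4>4g-4$, we get $\Phi=0$. So $u$ is antiholomorphic, and $\alpha\circ u$ is a meromorphic function of degree $|e|\le g+1$.

In the above coordinates at a Weierstrass point, $\bar u$ is a power series in odd powers of $z$ without linear term. So each Weierstrass point contributes at least two to the total ramification of $\alpha\circ u$. The Riemann--Hurwitz formula gives
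\[
4g+4\le2|e|+2g-2\le4g,
\]
a contradiction. Hence $m^\iota(d)$ is attained, by a smooth odd harmonic map of degree $d$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For $g\ge2$, consider the compact Riemann surfaces $C$ of genus $g$ that admit a nonconstant meromorphic function $f$ with
\begin{equation}\label{bad}
\deg f\le g-3,\qquad h^0\bigl(K_C\otimes f^*\mathcal O(-2)\bigr)\ge3 .
\end{equation}
Let $X_g$ be the Zariski closure of this locus in the moduli space $\mathcal M_g$.

\begin{lemma}\label{lem:codim}
The variety $X_g$ has codimension at least three.
\end{lemma}

\begin{proof}
The pairs $(C,f)$ satisfying \eqref{bad} are parametrized by finitely many smooth irreducible varieties. For each of them, the dimension of the image in $\mathcal M_g$ equals the rank of the Kodaira--Spencer map at a general point.

A first order deformation of $C$ over which $f$ extends lies in the kernel of
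\[
df:H^1(C,T_C)\longrightarrow H^1(C,f^*T_{\Ch}).
\]
This map is onto, because the cokernel of $T_C\to f^*T_{\Ch}$ has finite support. By Serre duality and \eqref{bad}, its target has dimension at least three. So the rank is at most $3g-6$.
\end{proof}

\begin{lemma}\label{lem:gap}
If property \eqref{star} fails for $N$, then $\Gamma$ carries an odd meromorphic function satisfying \eqref{bad}. In this case $g\ge5$ and $g\ne6$. If $g=5$, then $\Gamma$ is hyperelliptic.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:min} and Proposition \ref{prop:two}, some admissible $d>\delta$ lies outside $\D$. Take the least such $d$. Then $d\le g-1$ by Proposition \ref{prop:large}, and there is an odd meromorphic function $f$ of degree $d-2$. By Theorem \ref{thm:step}, it satisfies \eqref{bad}.

In particular $g>0$. So $\deg f\ge2$, and therefore $g\ge5$. If $g=5$, then $\deg f=2$.

If $g=6$, then $\deg f=3$ by \eqref{parity}. The bundle $K\otimes f^*\mathcal O(-2)$ has degree four and at least three independent sections. By Clifford's theorem, $\Gamma$ is hyperelliptic. But a hyperelliptic surface of genus six has no meromorphic function of degree three.
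\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) is contained in Lemma \ref{lem:gap}.

For part (2), pass from a conformal structure on $N$ to its lift to $\Gamma$. This identifies the Teichm\"uller space of $N$ with the fixed locus of an antiholomorphic involution of the Teichm\"uller space of genus $g$, see \cite{Ear}. The fixed locus is a totally real analytic submanifold of dimension $3g-3$.

By Lemma \ref{lem:codim}, the preimage of $X_g$ in the Teichm\"uller space of genus $g$ is a complex analytic set of dimension at most $3g-6$. It meets the fixed locus in a closed real analytic set of real dimension at most $3g-6$. By Lemma \ref{lem:gap}, property \eqref{star} holds outside this set.

Part (3) follows from Example \ref{ex:gap}. For $g=5$ that example is a family of dimension nine in a space of dimension twelve, so the bound in part (2) is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
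If $\Gamma$ is hyperelliptic, apply Theorem \ref{thm:hyp} and Proposition \ref{prop:two}. If $g\le6$ and $\Gamma$ is not hyperelliptic, then property \eqref{star} holds by Lemma \ref{lem:gap}.
\end{proof}

\end{document}
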